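\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Xf}{X_{\mathrm{f}}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\length}{length}

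\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title[Asymptotic class number formulas]
{Asymptotic class number formulas for $p$-adic Lie extensions and $\Z_p^d$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Iwasawa's asymptotic formula for the whole $p$-class groups along a $p$-adic Lie extension of a number field, provided that the Iwasawa module modulo its $p$-power torsion has large enough codimension.
For $\mathrm{GL}_2$-extensions, pseudo-nullity suffices.
For $\Z_p^d$-extensions, we determine without any hypothesis the true leading term of the growth, in whatever codimension it occurs, and the asymptotic structure of the class groups.
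\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a prime number $p$.
We write $A_F$ for the $p$-part of the ideal class group of a number field $F$.
For a finite abelian $p$-group $A$, we set $\ell(A) = \ord_p(\# A)$ and $\rk(A) = \ell(A/pA)$.

Let $K_{\infty}$ be a Galois extension of a number field $K$, ramified at finitely many places, such that $G = \Gal(K_{\infty}/K)$ is a uniform pro-$p$ group of dimension $d \geq 1$.
Every infinite, finitely ramified $p$-adic Lie extension takes this form after a finite extension of the base field.
Let $K_n$ be the fixed field of $G_n = G^{p^n}$, and set
\[
A_n = A_{K_n}, \quad e_n = \ell(A_n), \quad X = \varprojlim_n A_n, \quad \Lambda = \Z_p[[G]].
\]
For $d = 1$, Iwasawa \cite{Iwa59} proved that $e_n = \mu p^n + \lambda n + \nu$ for $n \gg 0$.
Kataoka \cite{Kat26} recently reproved this using a single $\Lambda$-module from which all the $A_n$ can be read off, and suggested that this module could serve to extend the formula to $\Z_p^d$-extensions and $p$-adic Lie extensions.

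In this paper, we obtain such extensions.
There are two obstacles.
When $G$ is non-abelian, the torsion in the coinvariants of a $\Lambda$-module can grow arbitrarily fast (see Remark \ref{rem:wild}), so a further arithmetic input is needed.
When $G$ is abelian, the known formulas detect $X/pX$ only in codimension at most one, and all their main terms may vanish.

Implied constants may depend on $K_{\infty}/K$, but never on $n$.

\subsection{Finite $p$-extensions}

The further input is the following inequality, proved in Section \ref{sec:finite}.
We write $\rd_L$ for the root discriminant of a number field $L$.

\begin{thm}\label{thm:finite}
Let $L/K$ be a finite Galois $p$-extension of number fields, and let $b$ be the largest degree of an irreducible complex character of $\Gal(L/K)$.
Then every Galois submodule $A$ of $A_L$ satisfies
\[
\ell(A) \leq \rk(A) \Bigl( 1 + 2 \ord_p [L:K] + 4 \min\{b, \rk(A)\} \, [K:\Q] \log_p(2 \rd_L) \Bigr).
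\]
\end{thm}

The ratio $\ell(A)/\rk(A)$ is the mean exponent studied by Hajir--Maire \cite{HM18}.
The idea of the proof is that a module of small rank can have large exponent at only a few representations.
Each of these is visible in a small subfield of $L$, and we apply Minkowski's bound to those subfields.

\subsection{$p$-adic Lie extensions}

Set $\Xf = X/X[p^{\infty}]$ and
\[
k = \dim(X/pX), \qquad k' = \dim(\Xf/p\Xf).
\]
Here the dimension of a finitely generated $\F_p[[G]]$-module is the Krull dimension of its associated graded module, and the zero module is given dimension $0$.
For $d \geq 2$, the module $\Xf$ is pseudo-null if and only if $k' \leq d-2$.
Let $\mu$ be the $\mu$-invariant of $X$.
Let $2a$ be the largest rank of an alternating form $(x, y) \mapsto \xi([x, y])$, where $\xi$ runs over the linear forms on the Lie algebra of $G$.
Thus $0 \leq a \leq d/2$, and $a = 0$ if $G$ is abelian.
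In Section \ref{sec:Lie}, we prove the following.

\begin{thm}\label{thm:Lie}
\begin{itemize}
\item[(1)]
We have $e_n = O(n p^{(k + \min\{a, k\})n})$.
If $X \neq 0$, then $e_n \gg p^{kn}$ for large $n$.
\item[(2)]
If $k' < d - a$, then
\begin{equation}\label{eq:Iw}
e_n = \mu p^{dn} + O(n p^{(d-1)n}).
\end{equation}
\end{itemize}
\end{thm}

\begin{cor}\label{cor:GL2}
Suppose that $G$ is open in $\mathrm{GL}_2(\Z_p)$ or $\mathrm{SL}_2(\Z_p)$, or that $G \simeq \Z_p^{d-1} \rtimes \Z_p$ with $d \geq 2$.
If $\Xf$ is pseudo-null, then \eqref{eq:Iw} holds.
\end{cor}

Perbet \cite{Per11} proved the analogue of \eqref{eq:Iw} for the quotients $A_n/p^nA_n$.
This gives no upper bound for $e_n$, and the discriminant of $K_n$ gives only $e_n = O(np^{dn})$.
Lei \cite{Lei17} and Liang--Lim \cite{LL19} studied the whole groups $A_n$ for $G = \Z_p^{d-1} \rtimes \Z_p$ under additional hypotheses.
Theorem \ref{thm:Lie} allows any group and any finite set of ramified places.
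For the $p$-power division tower of an elliptic curve without complex multiplication, the hypothesis of Corollary \ref{cor:GL2} is predicted by Conjecture B of Coates--Sujatha \cite{CS05}.

We do not prove \eqref{eq:Iw} for all $p$-adic Lie extensions.
In particular, our method does not cover the non-pseudo-null examples of Hachimori--Sharifi \cite{HS05}.

\subsection{$\Z_p^d$-extensions}

In Section \ref{sec:abelian}, we assume that $G = \Gamma \simeq \Z_p^d$, and here the results are unconditional.
For a direct summand $\Delta \simeq \Z_p^{d-k}$ of $\Gamma$, let $\fp_{\Delta}$ be the kernel of $\Lambda \to \F_p[[\Gamma/\Delta]]$.
We define
\[
\lambda_k = \sum_{\Delta} \length \bigl( (\Xf/p\Xf)_{\fp_{\Delta}} \bigr),
\]
which is a finite sum of non-negative integers.

\begin{thm}\label{thm:abelian}
Let $K_{\infty}/K$ be any $\Z_p^d$-extension.
\begin{itemize}
\item[(1)]
If $k = 0$, there are integers $\lambda \geq 0$ and $\nu$ such that $e_n = \lambda n + \nu$ for $n \gg 0$.
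\item[(2)]
If $k \geq 1$, there is a real number $c$, which is positive if $\lambda_k = 0$, such that
\[
e_n = (\lambda_k n + c + o(1)) \, p^{kn}.
\]
\end{itemize}
\end{thm}

Part (1) is elementary and is included for completeness.
Part (2) comes from the following description of the groups themselves.

\begin{thm}\label{thm:structure}
Suppose that $k \geq 1$.
There are integers $t_1, \dots, t_{\lambda_k}$ and real numbers $\beta_0 \geq \beta_1 \geq \dots \geq 0$ with $\sum_j \beta_j < \infty$ such that
\[
\lim_{n \to \infty} \sum_{j \geq 0} \left| \frac{\rk(p^j A_n)}{p^{kn}} - \beta_j - \#\{ i \mid j < n + t_i \} \right| = 0.
\]
\end{thm}

Thus $A_n$ has about $p^{kn}$ cyclic factors of order $p^{n+t_i}$ for each $i$, and about $(\beta_{j-1} - \beta_j) p^{kn}$ cyclic factors of order $p^j$ for each $j \geq 1$.
In Theorem \ref{thm:abelian}(2), we have $c = \sum_i t_i + \sum_j \beta_j$.

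Refining the formula of Cuoco--Monsky \cite{CM81}, Monsky \cite{Mon89} proved
\[
e_n = (m_0 p^n + l_0 n + \alpha^*) p^{(d-1)n} + O(n p^{(d-2)n}).
\]
This gives Theorem \ref{thm:abelian}(2) for $k \geq d-1$, with a better error term.
For $k \leq d-2$, all three coefficients vanish, and this is the new range.
Greenberg's conjecture \cite[Conjecture 3.5]{Gre01} predicts $m_0 = l_0 = 0$ for the compositum of all $\Z_p$-extensions, and yet $e_n$ can grow exponentially there (see Example \ref{eg:CM}).
The convergence of $\rk(A_n)/p^{kn}$ is due to Monsky \cite{Mon83b}, and the prototype of Theorem \ref{thm:structure} for $d = 1$ is due to Grandet--Jaulent \cite{GJ85}.

\section{Finite $p$-extensions}\label{sec:finite}

In this section, we prove Theorem \ref{thm:finite}.
Here only, we write $G = \Gal(L/K)$ and set
\[
g = \# G, \qquad \kappa = [K:\Q] \log_p(2\rd_L).
\]

\subsection{Preliminaries}

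\begin{lem}\label{lem:Mink}
Every intermediate field $F$ of $L/K$ satisfies $\ell(A_F) \leq \kappa [F:K]$.
\end{lem}

\begin{proof}
Let $D$ be the absolute value of the discriminant of $F$.
Each ideal class contains an integral ideal of norm at most $D^{1/2}$.
The number of such ideals is at most $D \zeta_F(2) \leq (2 \rd_F)^{[F:\Q]}$, and $\rd_F \leq \rd_L$.
\end{proof}

Let $\chi$ run over representatives of the Galois conjugacy classes of irreducible characters of $G$.
Conjugacy over $\Q$ and over $\Q_p$ agree, because $G$ is a $p$-group.
Let $\varepsilon_{\chi} \in \Q[G]$ be the sum of the central idempotents attached to the conjugates of $\chi$, and set
\[
w_{\chi} = \chi(1) [\Q(\chi):\Q].
\]
For a subgroup $H$, we write $N_H \in \Z[G]$ for the sum of its elements.

\begin{lem}\label{lem:one_char}
We have $\ell(pg\varepsilon_{\chi} A_L) \leq 4 \kappa \chi(1) w_{\chi}$.
\end{lem}

\begin{proof}
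By a theorem of Roquette \cite{Roq58} (see also Ford \cite{For87}), the character $\chi$ is induced from a linear character $\psi$ of a subgroup $H$ such that $\delta = [\Q(\psi):\Q(\chi)]$ is $1$ if $p$ is odd and at most $2$ if $p = 2$.
The formula for an induced character gives
\[
\delta \varepsilon_{\chi} = \sum_{x \in G/H} x \varepsilon_{\psi} x^{-1}.
\]
Since $(\# H) \varepsilon_{\psi} \in N_{\Ker \psi} \Z[H]$, we obtain
\[
pg\varepsilon_{\chi} A_L \subset \sum_{x \in G/H} x N_{\Ker \psi} A_L.
\]
There are $\chi(1)$ summands.
The group $N_{\Ker \psi} A_L$ lies in the image of $A_F$, where $F$ is the fixed field of $\Ker \psi$.
The order of $\psi$ is at most $2[\Q(\psi):\Q]$, so $[F:K] \leq 4w_{\chi}$.
Now apply Lemma \ref{lem:Mink}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

Let $\fM$ be a maximal order of $\Q_p[G]$ containing $\Z_p[G]$.
We use the following standard facts \cite[Sections 17 and 41]{Rei75}.
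We have $g \fM \subset \Z_p[G]$ and $\fM = \prod_{\chi} \varepsilon_{\chi} \fM$.
Each factor is a matrix ring $M_t(\cO)$ over the maximal order $\cO$ of a division algebra, and its finite modules are direct sums of modules $(\cO/\pi^i)^t$, where $\pi$ is a uniformizer.
A finite $\varepsilon_{\chi}\fM$-module that is not killed by $p$ therefore surjects onto $(\cO/p)^t$.
Its $p$-rank is then at least the $\Q_p$-dimension of the simple $\varepsilon_{\chi}\Q_p[G]$-module, which is at least $w_{\chi}$.

Write $A = P/P'$ with $P$ free of finite rank over $\Z_p[G]$, and set
\[
Q = g\fM P / (g \fM P \cap \fM P').
\]
This is an $\fM$-module and a subquotient of $A$.
Let $B$ be the set of $\chi$ with $p \varepsilon_{\chi} Q \neq 0$.
By the preceding paragraph,
\begin{equation}\label{eq:few}
\sum_{\chi \in B} w_{\chi} \leq \rk(Q) \leq \rk(A).
\end{equation}
In particular, $\chi(1) \leq \min\{b, \rk(A)\}$ for $\chi \in B$.

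If $\chi \notin B$, then $pg\varepsilon_{\chi} P \subset \fM P'$, and hence $pg^2 \varepsilon_{\chi} P \subset P'$.
It follows that
\[
pg^2 A \subset \sum_{\chi \in B} pg^2 \varepsilon_{\chi} A.
\]
Lemma \ref{lem:one_char} and \eqref{eq:few} now give $\ell(pg^2A) \leq 4\kappa \min\{b, \rk(A)\} \rk(A)$.
Adding the inequality $\ell(A/pg^2A) \leq (1 + 2\ord_p g) \rk(A)$ proves the theorem. \qed

\subsection{Abelian extensions}

For abelian $G$, the same method bounds the exponent itself.

\begin{prop}\label{prop:exponent}
If $G$ is abelian, then $A_L$ is killed by $g p^{\lceil 2\kappa \rceil}$.
\end{prop}

\begin{proof}
We have $g\varepsilon_{\chi} \in N_{\Ker \chi}\Z[G]$ and $[G:\Ker\chi] \leq 2w_{\chi}$.
So Lemma \ref{lem:Mink} gives $\ell(g \varepsilon_{\chi} A_L) \leq 2\kappa w_{\chi}$.
The group $g \varepsilon_{\chi} A_L$ is a module over the discrete valuation ring $\Z_p[\chi]$, whose ramification index is $w_{\chi}$.
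Hence it is killed by $p^{\lceil 2\kappa \rceil}$, and we sum over $\chi$.
\end{proof}

\section{$p$-adic Lie extensions}\label{sec:Lie}

We return to the notation of the introduction.
We estimate the $p$-ranks of the class groups in Subsection \ref{ss:ranks}, and combine this with Theorem \ref{thm:finite} in Subsection \ref{ss:Lie_pf}.

\subsection{Preliminaries}\label{ss:prelim}

Let $S$ be a nonempty finite set of places of $K$ containing the ramified ones, and let $I_v \subset G$ be an inertia group at $v$.
Set
\[
P = \bigoplus_{v \in S} \Z_p[[G/I_v]], \qquad Z = \Ker(P \to \Z_p).
\]
Kataoka \cite[Theorem 3.11 and Lemma 3.6]{Kat26} constructs a profinite $\Lambda$-module $Y$ with exact sequences
\begin{gather}
0 \to X \to Y \to Z \to 0, \label{eq:Y}\\
0 \to A_n \to Y_{G_n} \to P_{G_n} \to \Z_p \to 0, \label{eq:Yn}
\end{gather}
which are compatible with the projections $X \to A_n$.
By Nakayama's lemma, $Y$ and $X$ are finitely generated.
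Note that $A_n$ is a direct summand of the $\Z_p$-module $Y_{G_n}$.
The cokernel of $X \to A_n$ is the kernel of $Z_{G_n} \to P_{G_n}$.
It is thus a quotient of $H_1(G_n, \Z_p)$, and is generated by $d$ elements.

Hensel's bound for the different \cite[Section 1]{Ser81} shows that $\rd_{K_n} / \rd_K$ is at most $[K_n:K]$ times the product of the residue characteristics of the finite places in $S$.
Hence
\begin{equation}\label{eq:rd}
\log \rd_{K_n} = O(n).
\end{equation}

\begin{lem}\label{lem:orbit}
The irreducible characters of $G/G_n$ have degree $O(p^{an})$.
\end{lem}

\begin{proof}
We may replace $G$ by $G_m$ for a fixed large $m$, as this changes the largest degree by a bounded factor.
Let $\fg$ be the Lie lattice of $G$.
We use the orbit method (\cite[Section 2]{Jai06}, \cite{BS08}).
It attaches to each irreducible character $\chi$ a coadjoint orbit $\Omega$ in the Pontryagin dual of $\fg$ such that
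\[
\chi(\exp x) = (\#\Omega)^{-1/2} \sum_{\omega \in \Omega} \omega(x) \qquad (x \in 2\fg).
\]
Moreover, $\#\Omega$ is the index in $\fg$ of the radical of the form $\omega([x,y])$, for any $\omega \in \Omega$.

If $\chi$ factors through $G/G_n$ with $n \geq 1$, then $\omega$ is trivial on $p^n\fg$, so it arises from a linear form $\xi: \fg \to \Z_p$ by reduction modulo $p^n$.
The radical contains $p^n\fg$ and the kernel of $\xi([x,y])$, and the latter is saturated of corank at most $2a$.
Thus $\chi(1)^2 = \#\Omega \leq p^{2an}$.
\end{proof}

\subsection{The $p$-ranks}\label{ss:ranks}

Let $J_n$ be the kernel of $\Lambda \to \Z_p[G/G_n]$, and let $\fm$ be the maximal ideal of $\F_p[[G]]$.
The graded ring of $\F_p[[G]]$ is the polynomial ring on the classes of $\gamma_i - 1$, where $\gamma_1, \dots, \gamma_d$ generate $G$ \cite[Theorem 7.24]{DDMS99}.
The image of $J_n$ in $\F_p[[G]]$ is generated by the $(\gamma_i - 1)^{p^n}$, so it lies between $\fm^{dp^n}$ and $\fm^{p^n}$.
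Hence every nonzero finitely generated $\F_p[[G]]$-module $M$ satisfies the well-known estimates
\begin{equation}\label{eq:HS}
\ell(M/\fm^jM) \asymp j^{\dim M}, \qquad \ell(M_{G_n}) \asymp p^{n \dim M}.
\end{equation}

\begin{prop}\label{prop:rank}
We have $\rk(A_n) = O(p^{kn})$ and $\rk(p^nA_n) = O(p^{k'n})$.
If $X \neq 0$, then $\rk(A_n) \gg p^{kn}$ for large $n$.
\end{prop}

\begin{proof}
For every $j$, the cokernel of $(p^jX)_{G_n} \to p^jA_n$ is generated by $d$ elements.
Since $p^nX \simeq \Xf$ for large $n$, both upper bounds follow from \eqref{eq:HS}.

As $Z$ has no $p$-torsion, $\ol{X} = X/pX$ is a submodule of $\ol{Y} = Y/pY$.
By the Artin--Rees property of $\fm$, there is a constant $i$ with
\[
\ol{X} \cap J_n \ol{Y} \subset \ol{X} \cap \fm^{p^n} \ol{Y} \subset \fm^{p^n - i} \ol{X}
\]
for large $n$.
The image of $\ol{X}$ in $\ol{Y}_{G_n}$ lies in $A_n/pA_n$.
Therefore $\rk(A_n) \geq \ell(\ol{X}/\fm^{p^n-i}\ol{X})$, and \eqref{eq:HS} gives the lower bound.
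\end{proof}

\subsection{Proof of Theorem \ref{thm:Lie}}\label{ss:Lie_pf}

Theorem \ref{thm:finite}, Lemma \ref{lem:orbit}, and \eqref{eq:rd} show that
\begin{equation}\label{eq:key}
\ell(A) = O\bigl( n \rk(A) \min\{p^{an}, \rk(A)\} \bigr)
\end{equation}
uniformly for the Galois submodules $A$ of $A_n$.
Taking $A = A_n$ and using Proposition \ref{prop:rank}, we obtain (1).

For (2), we use the theorems of Harris \cite{Har00} and Perbet \cite[Th\'eor\`eme 2.1]{Per11}.
They state that a finitely generated $\Lambda$-module $M$ of rank $\rho$ satisfies
\begin{align*}
\rank_{\Z_p} M_{G_n} &= \rho p^{dn} + O(p^{(d-1)n}),\\
\ell(M_{G_n}/p^n) &= (\rho n + \mu(M)) p^{dn} + O(np^{(d-1)n}),
\end{align*}
where $\mu(M)$ is the $\mu$-invariant of $M[p^{\infty}]$.
By \eqref{eq:Y}, we have $Y[p^{\infty}] = X[p^{\infty}]$.
Since $A_n$ is the torsion subgroup of $Y_{G_n}$, we obtain
\[
\ell(A_n/p^nA_n) = \ell(Y_{G_n}/p^n) - n \rank_{\Z_p} Y_{G_n} = \mu p^{dn} + O(np^{(d-1)n}).
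\]
On the other hand, \eqref{eq:key} and Proposition \ref{prop:rank} give
\[
\ell(p^nA_n) = O(np^{(k'+a)n}).
\]
If $k' + a \leq d-1$, the sum of these two estimates is \eqref{eq:Iw}. \qed

\begin{proof}[Proof of Corollary \ref{cor:GL2}]
In the first two cases, the Lie algebra has dimension three modulo its center.
In the last case, it has an abelian subalgebra of codimension one.
So $a \leq 1$ in all cases, and Theorem \ref{thm:Lie}(2) applies.
\end{proof}

\begin{rem}\label{rem:wild}
Theorem \ref{thm:Lie} has no analogue for abstract modules.
Let $G = H \rtimes \Gamma$, where $H \simeq \Z_p$ and a generator $\gamma$ of $\Gamma \simeq \Z_p$ acts on $H$ as the $(1+2p)$-th power.
For $h \in \Z_p[[H]]$, let $M_h$ be $\Z_p[[H]]$ with $\gamma$ acting by $x \mapsto \exp(2ph)\gamma(x)$.
For a character $\chi$ of $H/H^{p^n}$, set
\[
s_{n,\chi}(h) = \sum_{0 \leq i < p^n} \chi(\gamma^i(h)).
\]
Then $(M_h)_{G_n}$ surjects onto $\Z_p[\chi]/(s_{n,\chi}(h))$, and it is finite if $s_{n,\chi}(h) \neq 0$ for all $\chi$.

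Each $s_{n,\chi}$ is a nonzero continuous linear map.
If $h$ is a finite linear combination of non-trivial elements of $H$, then $s_{n,\chi}(h) = 0$ for faithful $\chi$ and large $n$, and such $h$ are dense.
By Baire's theorem, there is an $h$ for which all $(M_h)_{G_n}$ are finite, while their orders exceed any prescribed function of $n$ infinitely often.
Viewing $M_h$ as a module for $G \times \Z_p^r$, we may make its codimension arbitrarily large.
\end{rem}

\section{$\Z_p^d$-extensions}\label{sec:abelian}

From now on, $G = \Gamma \simeq \Z_p^d$ and $\Gamma_n = \Gamma^{p^n}$.
We assume $k \geq 1$ until the end of the proof of Theorem \ref{thm:structure}.
In Subsections \ref{ss:reduction} and \ref{ss:decomp}, we split $\rk(p^jA_n)$ into contributions from the $k$-dimensional components of $X/pX$.
These are evaluated in Subsections \ref{ss:linear} and \ref{ss:nonlinear}, and the theorems are deduced in Subsection \ref{ss:final}.

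\subsection{Reduction to an algebraic problem}\label{ss:reduction}

By Proposition \ref{prop:exponent} and \eqref{eq:rd}, we may fix an integer $C \geq 2$ such that
\begin{equation}\label{eq:C}
p^{Cn} A_n = 0 \qquad (n \geq 1).
\end{equation}
A bound of this kind, and a description like the one in the next lemma, were obtained by Cuoco--Monsky \cite{CM81} by other means.

\begin{lem}\label{lem:structure}
Let $m$ be a sufficiently large integer, and set $\nu_n(\tau) = (\tau^{p^n}-1)/(\tau^{p^m}-1)$ for $n \geq m$.
There are finitely many pairs $(\tau_i, x_i) \in \Gamma \times X$ such that $X \to A_n$ factors through
\[
X(n) = X \Big/ \Bigl( J_nX + \sum_i \nu_n(\tau_i) \Lambda x_i \Bigr),
\]
and the kernel and cokernel of $X(n) \to A_n$ have $O(1)$ generators over $\Z_p$.
\end{lem}

\begin{proof}
The cokernel was treated in Subsection \ref{ss:prelim}.
By \eqref{eq:Y} and \eqref{eq:Yn}, the kernel of $X_{\Gamma_n} \to A_n$ is the image of $H_1(\Gamma_n, Z)$.
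By Shapiro's lemma, we have an exact sequence
\[
H_2(\Gamma_n, \Z_p) \to H_1(\Gamma_n, Z) \to H_1(\Gamma_n, P) = \bigoplus_{v \in S} (I_v \cap \Gamma_n) \otimes \Z_p[\Gamma/I_v\Gamma_n].
\]

For $v \in S$, let $\tau$ run over a basis of the saturation of $I_v$ in $\Gamma$.
If $m$ is large, the elements $\tau^{p^n}$ form a basis of $I_v \cap \Gamma_n$ for all $n \geq m$.
Let $\gamma$ run over a basis of $\Gamma$, let $z \in Z$ be the element $\gamma - 1$ of the $v$-component of $P$, and let $y \in Y$ lift $z$.
Then $x = (\tau^{p^m}-1)y$ lies in $X$.
We take all the pairs $(\tau, x)$ so obtained.

The cycle $\tau^{p^n} \otimes z$ defines a class in $H_1(\Gamma_n, Z)$, whose image in $X_{\Gamma_n}$ is $\pm\nu_n(\tau)x$.
The quotient of $H_1(\Gamma_n, P)$ by the $\Lambda$-span of these classes is $\bigoplus_v (I_v \cap \Gamma_n)$.
Hence the corresponding quotient of $H_1(\Gamma_n, Z)$ has at most $\binom{d}{2} + d \cdot \# S$ generators over $\Z_p$.
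\end{proof}

It follows that, uniformly in $n \geq m$ and $N \geq 0$,
\begin{equation}\label{eq:AX}
\ell(A_n/p^N) = \ell(X(n)/p^N) + O(N).
\end{equation}

\subsection{Decomposition into components}\label{ss:decomp}

Set $T = \Lambda/\Ann(X)$, so that $\dim(T/pT) = k$.
We identify the primes of $T$ with their preimages in $\Lambda$.
Let $\cP$ be the finite set of primes $\fp \ni p$ of $T$ with $\dim(T/\fp) = k$, and let $\Sigma$ be the complement of their union in $T$.
For any prime $\fp \ni p$, set
\[
\Gamma_{\fp} = \{ \sigma \in \Gamma \mid \sigma - 1 \in \fp \}.
\]
This is a closed subgroup, and it is saturated because $\sigma^p - 1 \equiv (\sigma-1)^p$ modulo $p$.

\begin{lem}\label{lem:Noether}
Given nonempty open subsets $U_1, \dots, U_k$ of $\Gamma$, there are $\gamma_i \in U_i$ generating a subgroup $H \simeq \Z_p^k$ such that $T$ is finite over $R = \Z_p[[H]]$.
\end{lem}

\begin{proof}
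If $\fp \ni p$ is not maximal, then $\Gamma_{\fp}$ is a proper saturated subgroup and so is nowhere dense.
We can therefore choose the $\gamma_i$ successively so that each $\gamma_i - 1$ lowers the dimension of $T/(p, \gamma_1 - 1, \dots, \gamma_{i-1}-1)$.
Nakayama's lemma gives the finiteness, and $H$ has rank $k$ because $\dim(T/pT) = k$.
\end{proof}

For such an $H$, we write $H_n = H^{p^n}$ and $\ol{R} = R/pR$.
Every $\fp \in \cP$ lies over $pR$.
Hence $\Gamma_{\fp} \cap H = 1$, and $\Gamma_{\fp}$ has rank at most $d-k$.
We call $\fp$ \emph{linear} if the rank is $d-k$, or equivalently, if $\fp$ is one of the primes $\fp_{\Delta}$.

\begin{defn}
We consider quantities and modules depending on a large integer $n$ and on further indices $j, N \in \{0, \dots, Cn+1\}$.
\begin{itemize}
\item
A quantity is \emph{negligible} if it is $O(n^B p^{(k-1)n})$ for some $B$, uniformly in the indices.
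We write $x \approx y$ if $x - y$ is negligible.
\item
A family of $T$-modules is \emph{almost zero} if it is killed by $s^{n^B}$ for some fixed $s \in \Sigma$ and some fixed integer $B$.
An \emph{almost isomorphism} is a family of maps whose kernels and cokernels are almost zero.
\end{itemize}
\end{defn}

A sum of $O(n)$ uniformly negligible quantities is negligible, and so is $o(p^{kn})$.
If the kernel and cokernel of a map are killed by $t \in T$, there is a map in the other direction such that both composites are $t^2$.
Hence $T$-linear functors preserve almost isomorphisms (compare \cite[Lemma 6.2]{Kat26}).
We use the next lemma without further mention to pass from almost isomorphisms to lengths.

\begin{lem}
Fix $H$ as in Lemma \ref{lem:Noether}.
Let $M$ be a family of $T$-modules with $O(1)$ generators, killed by $p^{Cn+1}$, on which $H_n$ acts trivially.
Then almost zero submodules and almost zero quotients of $M$ have negligible length.
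\end{lem}

\begin{proof}
The module $M$ is finite.
For $s \in \Sigma$, we have
\[
\ell(M[s^i]) = \ell(M/s^iM) = O\bigl( i n \, \ell((T/(p,s))_{H_n}) \bigr).
\]
The $\ol{R}$-module $T/(p,s)$ has dimension at most $k-1$, so we conclude by \eqref{eq:HS}.
\end{proof}

For $\fp \in \cP$, let $\fq = \fq(\fp)$ be the preimage of $pT_{\fp}$ in $T$.
It contains $p$ and a power of $\fp$.
Let $\fq^*$ be the product of the $\fq(\fp')$ for $\fp' \neq \fp$.
By localizing at $\Sigma$, we find $s \in \Sigma$ such that
\[
s \in \fq + \fq^*, \qquad s \fq \fq^* \subset pT
\]
for all $\fp \in \cP$.
Then $s^{2N} \in \fq^N + (\fq^*)^N$ and $s^N (\fq\fq^*)^N \subset p^NT$.
The proof of the Chinese remainder theorem now shows that $T/p^N \to \prod_{\fp} T/\fq^N$ has kernel and cokernel killed by $s^{O(N)}$.
Hence, for any family $M$, the natural map
\begin{equation}\label{eq:CRT}
M/p^NM \to \bigoplus_{\fp \in \cP} M/\fq(\fp)^N M
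\end{equation}
is an almost isomorphism.
Since $s^N \in \fq^N + \fq^*$, we also have
\begin{equation}\label{eq:qp}
s^{N+1} \fq \subset pT + \fq^N.
\end{equation}
So $M/(p^j, \fq^N)M \to M/\fq^jM$ is an almost isomorphism for $j \leq N$.

We have $\tau^{p^m} - 1 \in \fp^{m+1}$ for $\tau \in \Gamma_{\fp}$.
We may thus fix $m$ in Lemma \ref{lem:structure} so large that
\begin{equation}\label{eq:m}
\tau^{p^m} - 1 \in \fq(\fp)^2 \qquad (\fp \in \cP,\ \tau \in \Gamma_{\fp}).
\end{equation}
Define
\[
\delta_{\fp}(n, j) = \ell(\fq^jX(n)/\fq^{j+1}X(n)) \geq 0.
\]
By \eqref{eq:AX}, \eqref{eq:CRT}, and \eqref{eq:qp}, we obtain
\begin{align}
\rk(p^jA_n) &\approx \sum_{\fp \in \cP} \delta_{\fp}(n,j) && (0 \leq j \leq Cn), \label{eq:sum}\\
\delta_{\fp}(n,j) &\approx \rk\bigl(p^j (X(n)/\fq^N)\bigr) && (0 \leq j < N \leq Cn+1). \label{eq:mono}
\end{align}

Finally, suppose that $\tau_i \notin \Gamma_{\fp}$.
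Then the ideal $\fq + (\tau_i^{p^m}-1)$ meets $\Sigma$.
Since $\tau_i^{p^m} - 1$ multiplies $\nu_n(\tau_i)$ into $J_n$,
\begin{equation}\label{eq:drop}
\text{the image of $\nu_n(\tau_i)\Lambda x_i$ in $X/(\fq^N, J_n)X$ is almost zero.}
\end{equation}

\subsection{Linear components}\label{ss:linear}

\begin{prop}\label{prop:linear}
Let $\fp \in \cP$ be linear, and set $\lambda_{\fp} = \length((\Xf/p\Xf)_{\fp})$.
There are integers $t_1, \dots, t_{\lambda_{\fp}}$ and a non-increasing, eventually zero sequence of integers $\beta_{\fp,j}$ such that
\[
\delta_{\fp}(n,j) \approx p^{kn} \bigl( \beta_{\fp,j} + \#\{ i \mid j < n+t_i \} \bigr) \qquad (0 \leq j \leq Cn).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:Noether}, we may choose $H$ with $\Gamma = H \times \Gamma_{\fp}$.
Then $T/\fp = \ol{R}$.

\emph{Step 1.}
We replace $\nu_n(\tau)$ by $p^{n-m}$ for $\tau \in \Gamma_{\fp}$.
This element is the product of the factors $\Phi_i = (\tau^{p^i}-1)/(\tau^{p^{i-1}}-1)$ for $m < i \leq n$, and $\Phi_i \equiv p$ modulo $\tau^{p^m}-1$.
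Set $t = s^{2N+2}$.
By \eqref{eq:qp} and \eqref{eq:m}, we have $t\Phi_i = p(t + pw_i)$ in $T/\fq^N$ for some $w_i$.
As $p^N = 0$ in this ring, $t + pw_i$ divides $t^N$.
Therefore, in $T/\fq^N$,
\[
t^n \nu_n(\tau) \in (p^{n-m}), \qquad t^{Nn} p^{n-m} \in (\nu_n(\tau)).
\]

Let $X' \subset X$ be generated by the $x_i$ with $\tau_i \in \Gamma_{\fp}$ and by the submodules $(\sigma^{p^m}-1)X$, where $\sigma$ runs over a basis of $\Gamma_{\fp}$.
Set $V = X/p^{n-m}X'$.
The ideal $J_n$ is generated by the augmentation ideal of $H_n$ and the elements $\nu_n(\sigma)(\sigma^{p^m}-1)$.
Together with \eqref{eq:drop}, the last display gives
\[
\ell(X(n)/\fq^N) \approx \ell(V_{H_n}/\fq^N).
\]

\emph{Step 2.}
Set $E_j = p^jV/p^{j+1}V$ and $W = X/(X' + X[p^{\infty}])$.
For large $n$, we have
\begin{equation}\label{eq:Ej}
E_j \simeq
\begin{cases}
p^jX/p^{j+1}X & (j < n-m),\\
p^{j-n+m}W/p^{j-n+m+1}W & (j \geq n-m).
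\end{cases}
\end{equation}
So the $E_j$ belong to finitely many isomorphism classes as $n$ and $j$ vary.
By generic freeness, there is $u \in R \setminus pR$ such that each $E_j$ receives a map from a free $\ol{R}$-module of finite rank, with kernel and cokernel killed by $u$.
The image of $u$ in $T$ lies in $\Sigma$.
Since $H_1(H_n, \ol{R}) = 0$, the group $H_1(H_n, E_j)$ is killed by $u^2$, and hence $H_1(H_n, V/p^j)$ is killed by $u^{2j}$.

Thus $(E_j)_{H_n} \to (V/p^{j+1})_{H_n}$ has almost zero kernel.
For $j < N$, the same is true after reduction modulo $\fq^N$, by the functoriality of \eqref{eq:CRT}.
Using \eqref{eq:qp} as well, we obtain
\[
\ell(V_{H_n}/\fq^N) \approx \sum_{j<N} \ell((E_j/\fq E_j)_{H_n}) \approx p^{kn} \sum_{j<N} \length((E_j)_{\fp}).
\]
The last step holds because $E_j/\fq E_j$ has rank $\length((E_j)_{\fp})$ over $\ol{R}$.
Hence
\[
\delta_{\fp}(n,j) \approx p^{kn} \length((E_j)_{\fp}).
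\]

\emph{Step 3.}
Define $\beta_{\fp,j} = \length((p^jX/p^{j+1}X)_{\fp}) - \lambda_{\fp}$.
This sequence is non-increasing and eventually zero.
The sequence $\length((p^iW/p^{i+1}W)_{\fp})$ is non-increasing, and it is bounded by $\lambda_{\fp}$ because $W$ is a quotient of $\Xf$.
It is eventually zero, since \eqref{eq:C} and \eqref{eq:sum} show that $\delta_{\fp}(n, Cn)$ is negligible.
It therefore equals $\#\{ r \mid i < m + t_r \}$ for suitable integers $t_1, \dots, t_{\lambda_{\fp}} \geq -m$.
The proposition now follows from \eqref{eq:Ej}.
\end{proof}

\subsection{Non-linear components}\label{ss:nonlinear}

Let $\varphi$ be the endomorphism of $\Lambda$, or of $\Z_p[[H]]$, induced by $\sigma \mapsto \sigma^p$.
It lifts the Frobenius map.
We first adapt Monsky's proof of the existence of the Hilbert--Kunz multiplicity \cite{Mon83a} to modules that are not killed by $p$.

\begin{lem}\label{lem:HK}
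Let $\fp \in \cP$, and let $M$ be a finitely generated $\Lambda$-module killed by a power $\fp^e$.
Then $p^{-kn} \ell(M/J_nM)$ converges as $n \to \infty$.
\end{lem}

\begin{proof}
Let $\varphi^i_*M$ denote $M$ with $\Lambda$ acting through $\varphi^i$.
It is finitely generated and killed by $\fp^e$, and its quotient by $J_n$ is $M/J_{n+i}M$.
Its localization at $\fp$ is $\varphi^i_*(M_{\fp})$, because $\varphi^i(x) - x^{p^i}$ acts nilpotently on $M$ for all $x \in \Lambda$.
We claim that
\begin{equation}\label{eq:Frob}
\varphi^{e+1}_* M_{\fp} \simeq (\varphi^e_* M_{\fp})^{\oplus p^k}.
\end{equation}
Granting this, we obtain maps in both directions between $\varphi^{e+1}_*M$ and $(\varphi^e_*M)^{\oplus p^k}$ whose cokernels have dimension less than $k$.
By \eqref{eq:HS}, we then have
\[
\ell(M/J_{n+1}M) = p^k \ell(M/J_nM) + O(p^{(k-1)n}),
\]
which implies the lemma.

Let $F$ be the residue field of $\fp$, so that $[F:F^p] = p^k$.
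Let $\cO$ be a Cohen ring of $F$, and let $\phi: \cO \to \cO$ lift the Frobenius map.
Then $\cO$ is free of rank $p^k$ over $\phi(\cO)$.
By Cohen's theorem, there is a homomorphism $\iota: \cO/p^e \to \Lambda_{\fp}/\fp^e\Lambda_{\fp}$ inducing the identity on $F$.
As an $\cO$-module, $M_{\fp}$ is a finite direct sum of modules $\cO/p^r$.
Hence $\phi_*M_{\fp} \simeq M_{\fp}^{\oplus p^k}$ over $\cO$.
To prove \eqref{eq:Frob}, it now suffices to construct ring homomorphisms $\theta_i: \Lambda \to \cO/p^e$ for $i \geq e$ such that
\[
\iota \circ \theta_i = \varphi^i \ \text{ in $\Lambda_{\fp}/\fp^e\Lambda_{\fp}$}, \qquad \phi \circ \theta_i = \theta_{i+1}.
\]

By Dwork's lemma, there is a homomorphism $x \mapsto (x_0, x_1, \dots)$ from $\Lambda$ to its ring of Witt vectors with $\varphi^i(x) = \sum_{j \leq i} p^j x_j^{p^{i-j}}$ for all $i$.
Set
\[
\theta_i(x) = \sum_{j \leq i} p^j y_j^{p^{i-j}},
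\]
where $y_j \in \cO$ lifts the image of $x_j$ in $F$.
In any ring with an ideal $\fn \ni p$, the class of $p^jy^{p^{i-j}}$ modulo $\fn^{i+1}$ depends only on $y$ modulo $\fn$.
So the $i$-th ghost map of $\cO/p^e$ factors through the Witt vectors of $F$, and $\theta_i$ is a well-defined homomorphism.
The same observation gives the two required identities, since $\iota(y_j) \equiv x_j$ modulo $\fp$ and $\phi(y_j) \equiv y_j^p$ modulo $p$.
\end{proof}

The next lemma controls the cyclic factors of large order.
Its proof uses Coleman's norm operator \cite{Col79}.

\begin{lem}\label{lem:tail}
Let $\fp \in \cP$ be non-linear.
There are an integer $m' \geq 0$ and a non-increasing summable sequence $\eta_j \geq 0$ such that
\[
\rk\bigl( p^j (X(n)/\fq^{n-m'}) \bigr) \leq \eta_j p^{kn} \qquad (0 \leq j \leq n)
\]
for all large $n$.
\end{lem}

\begin{proof}
Choose $H$ as in Lemma \ref{lem:Noether}.
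As $\fp$ is non-linear, there is $\gamma \in \Gamma$ outside the $\Q_p$-span of $H$ and $\Gamma_{\fp}$.
Then $H$ and $\gamma$ generate a group $\Gamma' \simeq \Z_p^{k+1}$ with $\Gamma' \cap \Gamma_{\fp} = 1$.

Let $\ol{f} \in \ol{R}[z]$ be the minimal polynomial of $\gamma \in T/\fp$ over the normal domain $\ol{R}$.
It is a distinguished polynomial in $z - 1$, so
\[
\F_p[[\Gamma']]/(\ol{f}(\gamma)) = \ol{R}[z]/(\ol{f}) \subset T/\fp.
\]
Thus $\ol{f}(\gamma)$ is a prime element, and it is not divisible by $\sigma - 1$ for any $\sigma \in \Gamma' \setminus \{1\}$.
Choose a lift $f \in R[z]$.
After adding an element of $p\Z_p$ outside a countable set, we may assume that $\chi(f(\gamma)) \neq 0$ for every character $\chi$ of $\Gamma'$ of finite order.

For an element of $\Z_p[[\Gamma']]$ whose reduction modulo $p$ is nonzero and has no factor $\sigma - 1$, Cuoco--Monsky \cite[Theorem 1.7]{CM81} proved that the valuations of its nonzero values at the characters of $\Gamma'/(\Gamma')^{p^n}$ have sum $O(p^{kn})$.
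We set
\[
g_n = \prod_{\zeta^{p^n} = 1} f(\zeta) \in R, \qquad B_n = \Z_p[H/H_n]/(g_n).
\]
The length of $B_n$ is exactly this sum for $f(\gamma)$.
Hence
\begin{equation}\label{eq:Bn}
\ell(B_n) = O(p^{kn}).
\end{equation}

Define $\cN: R[z] \to R[z]$ by $(\cN h)(z^p) = \prod_{\zeta^p = 1} h(\zeta z)$, so that $g_n = (\cN^nf)(1)$.
It commutes with the action of $\varphi$ on the coefficients, and $\cN h \equiv \varphi(h)$ modulo $p$.
If $h \equiv h'$ modulo $p^i$ with $i \geq 1$, then $\cN h \equiv \cN h'$ modulo $p^{i+1}$, because the trace from $R[z]$ to $R[z^p]$ is divisible by $p$.
It follows that $g_{i+1} \equiv \varphi(g_i)$ modulo $p^{i+1}$, and hence
\[
g_n \equiv \varphi^{n-j}(g_j) \pmod{p^{j+1}} \qquad (n \geq j).
\]
The ring $\Z_p[H/H_n]$ is free of rank $p^{k(n-j)}$ over $\Z_p[H/H_j]$ via $\varphi^{n-j}$.
Therefore $B_n/p^{j+1}$ is a direct sum of $p^{k(n-j)}$ copies of $B_j/p^{j+1}$, and
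\[
\eta'_j = p^{-kn} \rk(p^jB_n)
\]
is independent of $n \geq j$.
This sequence is non-increasing, and it is summable by \eqref{eq:Bn}.

Let $f_i \in R[z]$ be the product of the $f(\zeta z)$ over the roots of unity $\zeta$ of order $p^i$.
For $i \geq 1$, we have $f_i \equiv f^{p^{i-1}(p-1)}$ modulo $p$.
Since $f(\gamma) \in \fp$, there is $m'$ with $f_i(\gamma) \in \fq$ for $i > m'$.
Modulo $J_n$, we have
\[
g_n \equiv (\cN^nf)(\gamma^{p^n}) = \prod_{i=0}^n f_i(\gamma) \in \fq^{n-m'}.
\]
So $X(n)/\fq^{n-m'}$ is a quotient of $B_n^{\oplus r}$, where $r$ is the number of generators of $X$ over $R$.
We may take $\eta_j = r\eta'_j$.
\end{proof}

\begin{prop}\label{prop:nonlinear}
Let $\fp \in \cP$ be non-linear.
There is a non-increasing summable sequence $\beta_{\fp,j} \geq 0$ such that
\[
\lim_{n \to \infty} \sum_{j=0}^{Cn} \bigl| p^{-kn}\delta_{\fp}(n,j) - \beta_{\fp,j} \bigr| = 0.
\]
\end{prop}

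\begin{proof}
Fix $N$.
If $\tau_i \in \Gamma_{\fp}$, then $\nu_n(\tau_i) \in \fp^{n-m} \subset \fq^N$ for large $n$.
With \eqref{eq:drop}, this gives $\ell(X(n)/\fq^N) \approx \ell(X/(\fq^N, J_n)X)$.
By Lemma \ref{lem:HK} applied to $X/\fq^NX$, the limit
\[
\beta_{\fp,j} = \lim_{n \to \infty} p^{-kn}\delta_{\fp}(n,j)
\]
exists for each $j$.

By \eqref{eq:mono}, the quantity $\delta_{\fp}(n,j)$ differs negligibly from a non-increasing function of $j$.
By \eqref{eq:mono} and Lemma \ref{lem:tail}, it is at most $\eta_jp^{kn}$ for $j < n-m'$, up to a negligible error.
Hence $\beta_{\fp,j}$ is non-increasing and at most $\eta_j$, and the sum over $j < n-m'$ tends to zero by dominated convergence.
The remaining $O(n)$ terms contribute $O(n\eta_{n-m'-1}) + o(1)$.
This tends to zero because $\eta_j$ is non-increasing and summable.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:abelian} and \ref{thm:structure}}\label{ss:final}

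\begin{proof}[Proof of Theorem \ref{thm:structure}]
Set $\beta_j = \sum_{\fp \in \cP} \beta_{\fp,j}$, and collect the integers $t_i$ from all the linear $\fp \in \cP$.
Their number is $\lambda_k$.
By \eqref{eq:sum} and Propositions \ref{prop:linear} and \ref{prop:nonlinear}, the sum over $j \leq Cn$ tends to zero.
By \eqref{eq:C}, the sum over $j > Cn$ equals $\sum_{j > Cn} \beta_j$ for large $n$, and this also tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
(2)
Since $e_n = \sum_j \rk(p^jA_n)$, Theorem \ref{thm:structure} gives the formula with $c = \sum_i t_i + \sum_j \beta_j$.
If $\lambda_k = 0$, then $c \geq \beta_0 = \lim_n p^{-kn}\rk(A_n)$, which is positive by Proposition \ref{prop:rank}.

(1)
Here $X$ is finitely generated over $\Z_p$.
After replacing $K$ by a layer, we may assume that every $I_v$ is saturated in $\Gamma$.
Let $\cG$ be the Galois group over $K$ of the maximal unramified abelian pro-$p$ extension of $K_{\infty}$.
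It is an extension of $\Gamma$ by $X$, and hence a $p$-adic analytic group.
Let $\sigma_1, \dots, \sigma_d \in \cG$ lift a basis of $\Gamma$.
Choose one inertia group in $\cG$ above each $v \in S$, and let $\rho_1, \dots, \rho_r$ be the union of bases of these groups.
Let $U \subset \Z_p^r$ be the lattice of relations among the images of the $\rho_j$ in $\Gamma$.

Set $q = p^n$.
By class field theory, $A_n$ is the abelianization of the preimage of $\Gamma_n$ in $\cG$, modulo the conjugates of the $\rho_j^q$.
The cokernel of $X \to A_n$ is therefore isomorphic to $\Gamma/\prod_v I_v$.
The kernel is generated over $\Lambda$ by the elements
\[
[x, \sigma_i^q], \quad [\sigma_i^q, \sigma_{i'}^q], \quad [y, \rho_j^q], \quad \rho_1^{qu_1} \cdots \rho_r^{qu_r},
\]
where $x$, $y$, and $u$ run over finite generating sets of $X$, $\cG$, and $U$.
Indeed, modulo the first three kinds of elements, the preimage of $\Gamma_n$ is abelian and the $\rho_j^q$ are central in $\cG$.

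Each of these elements is the value at $q$ of a locally analytic map $\Z_p \to X$, and $\Lambda$ acts on $X$ through a finite $\Z_p$-algebra.
So for large $n$, the image of $X$ in $A_n$ is presented over $\Z_p$ by a matrix whose entries are fixed convergent power series in $q$.
Its length is the least valuation of a maximal minor.
For large $n$, each minor either vanishes or has valuation of the form $\lambda n + \nu$ with integers $\lambda \geq 0$ and $\nu$.
The minimum is eventually of the same form.
\end{proof}

We end with a family in which $k$ is large.

\begin{eg}\label{eg:CM}
Let $p$ be odd, and let $K$ be a CM field of degree $2g \geq 6$.
Suppose that $p$ splits completely in the maximal real subfield $K^+$ and that no $p$-adic prime splits in $K/K^+$.
Let $K_{\infty}$ be the compositum of the cyclotomic $\Z_p$-extension and the anticyclotomic $\Z_p^g$-extension.
At each $p$-adic prime, both the inertia group and the decomposition group have plus and minus parts of rank one.
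So for $t = \lfloor g/2 \rfloor + 1$, there is a $\Z_p^{g-t}$-subextension, with layers $L_n$, in which $t$ of the $p$-adic primes split completely.

The extension $K_n/L_n$ is abelian of exponent $p^n$ and degree $p^{(t+1)n}$.
At least $tp^{(g-t)n}$ primes of $L_n$ have inertia groups of order $p^{2n - O(1)}$ in it, while the unit group of $L_n$ is generated by $gp^{(g-t)n}$ elements.
By class field theory, the cokernel of the map from the units to the direct sum of the inertia groups embeds in the Galois group over $L_n$ of the genus field of $K_n/L_n$.
Hence
\[
e_n \geq \bigl( (2t-g)n - O(1) \bigr) p^{(g-t)n}.
\]
By Theorem \ref{thm:abelian}, we have $k \geq g - t = \lceil g/2 \rceil - 1$, and $\lambda_k > 0$ if equality holds.
\end{eg}

\end{document}
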